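# A short proof of the Fatalini–Schindler theorem on transcendence over Cohen subextensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fatalini and Schindler proved that, after adding a finite set $X$ of mutually generic Cohen reals, $\mathbb R$ has transcendence degree continuum over the field generated by the reals of the models $V[Y]$, $Y\subsetneq X$. We prove this by writing down an algebraically independent family. The argument uses only basic facts about Cohen forcing, the oscillation of $\sin(1/v)$ at $0$, and the fact that a nonzero polynomial has finitely many roots. A separate final section gives a short proof of Schilhan's extension to arbitrary forcings.

## 1. Introduction

Throughout, $V$ is a model of ZFC. The following theorem was motivated by a question of Kanovei and Schindler [4].

**Main Theorem** (Fatalini–Schindler [3]). *Let $X$ be a finite set of mutually generic Cohen reals over $V$. In $V[X]$, let $F$ be the subfield of $\mathbb R$ generated by $\bigcup_{Y\subsetneq X}\mathbb R^{V[Y]}$. Then, in $V[X]$, the transcendence degree of $\mathbb R$ over $F$ is $\mathfrak c$.*

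### Previous proofs

I know of two proofs. The original one [3] has three layers.

1. A lemma of De Bondt shows that $\mathbb R$ has transcendence degree $\mathfrak c$ over any proper subfield closed under positive roots of generalized polynomials $\sum a_iZ^{r_i}$.
2. The implicit function theorem and Shoenfield absoluteness show that every element of the corresponding closure of $F$ is a ground-model continuous function of reals from the models $V[Y]$.
3. A step-by-step construction of forcing conditions shows that a real coding the composition of the Cohen reals is not of this form.

Schilhan [6] extended the theorem to arbitrary mutually generic extensions that each add a real. His proof keeps layer 1 and a $C^1$ version of layer 2. In place of layer 3 it uses a perfect product of generics over a countable elementary submodel, a perfect set of mutually random reals, and a dimension count on finite grids based on a special case of Sard's theorem.

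### What is new

Fix in $V$ an enumeration $(q_k)_{k<\omega}$ of $\mathbb Q$ without repetitions, and put
$$
g(v)=\sum_{k<\omega}2^{-k}\sin\frac1{v-q_k},\qquad\text{where }\sin\tfrac10:=0 .
$$
Regard the Cohen reals as points of the real line.

**Theorem 1.** *Let $X=\{x_1,\dots,x_n\}$, $n\ge1$, and $F$ be as in the Main Theorem. Let $s=x_1+\dots+x_n$, and let $T\in V$ be a set of representatives for $\mathbb R^V/\mathbb Q$. Then the family*
$$
z_t=g(s-t)\qquad(t\in T)
$$
*is algebraically independent over $F$.*

Section 2 proves this, and with it the Main Theorem, for all $n$ at once. All three layers above disappear. We never enlarge $F$, and we use no implicit functions, absoluteness theorems, constructions of conditions, perfect sets, measure or dimension.

The idea is to move $x_n$ slightly, so that the sum of the coordinates lands on a singularity of $v\mapsto g(v-t)$. The resulting point is not generic, but any $n-1$ of its coordinates still are. So the generators of $F$ vary continuously there, while $z_t$ oscillates.

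The use of continuity as the obstruction comes from [3]. The function $g$ is an instance of the classical condensation of singularities of Hankel and Cantor [2]. It is folklore that a linear relation among $n$ Cohen reals can leave any $n-1$ of them mutually generic.

Section 3 is not needed for the Main Theorem. It shows that Schilhan's more general theorem can also be proved without layers 1 and 2.

## 2. Proof of the Main Theorem

### Standard facts about Cohen forcing

Let $\mathbb C_m$ be the poset of nonempty open boxes in $\mathbb R^m$ with rational endpoints, ordered by inclusion. It is the product of $m$ copies of $\mathbb C_1$, and $\mathbb C_0$ is trivial. Call $y\in\mathbb R^m$ *generic* if the boxes containing $y$ form a $V$-generic filter. Equivalently, $y$ lies in every dense open set coded in $V$. We write $\tau[y]$ for the value of a name $\tau$ under this filter.

The poset $\mathbb C_1$ is countable and atomless, so it is a presentation of Cohen forcing. Without changing any of the models $V[Y]$, we may therefore take the members of $X$ to be the coordinates of a generic point $x=(x_1,\dots,x_n)\in\mathbb R^n$. We work in $V[x]$ and recall three facts.

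**(C1)** *Genericity is preserved by deleting coordinates and by invertible affine maps with coefficients in $V$.* Under such maps, the preimage of a dense open set coded in $V$ is again a dense open set coded in $V$.

**(C2)** *If $\tau\in V$ is a name for a real, then $y\mapsto\tau[y]$ is continuous on the set of generic points.* If $a<\tau[y]<b$ with $a,b\in\mathbb Q$, then some box containing $y$ forces $a<\tau<b$.

**(C3)** *$|\mathbb R^V|=\mathfrak c$.* A real $\tau[x]$ is determined by $x$ and the set $\{(p,q):p\Vdash q<\tau\}$, which is a ground-model subset of the countable set $\mathbb C_n\times\mathbb Q$.

By (C3) we have $|T|=\mathfrak c$, so Theorem 1 implies the Main Theorem. (If $X=\emptyset$, then $F=\mathbb Q$ and the Main Theorem holds by cardinality.)

### The function $g$

**Lemma 2.** *(a) The function $g$ is continuous at every irrational.*

*(b) Let $q\in\mathbb Q$ and let $E\subseteq\mathbb R$ be dense. For every $w$ in some nondegenerate interval, there is a sequence in $E$ tending to $q$ along which $g$ tends to $w$.*

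*Proof.* The series converges uniformly, and its $k$th term is continuous except at $q_k$. This gives (a).

For (b), let $q=q_k$. The sum of the terms other than the $k$th is continuous at $q$. The $k$th term takes every value in $[-2^{-k},2^{-k}]$ in every punctured neighbourhood of $q$. Since it is continuous there, it comes arbitrarily close to each of these values at points of $E$ arbitrarily close to $q$. ∎

### Proof of Theorem 1

Let $\pi_i$ be the map deleting the $i$th coordinate. Then $F$ is generated by $S=\bigcup_{i=1}^n\mathbb R^{V[\pi_ix]}$. Fix $t\in T$ and suppose that
$$
\sum_{j=0}^d c_jz_t^{\,j}=0, \tag{1}
$$
where the $c_j$ lie in the ring generated by $S$ and the $z_{t'}$ with $t'\in T\setminus\{t\}$. We show that all $c_j$ are $0$. This suffices, since it means that each $z_t$ is transcendental over the fraction field $F(z_{t'}:t'\ne t)$.

**Step 1: the coefficients extend to continuous functions.** For $v\in\mathbb R$ let
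$$
x^v=(x_1,\dots,x_{n-1},\;v-x_1-\dots-x_{n-1}).
$$
The coordinates of $x^v$ sum to $v$, and $x^s=x$. Put $D=(s+\mathbb Q)\cup(t+\mathbb Q)$. By (C1), the point $\pi_ix^v$ is generic for every $v\in D$ and every $i$:

- If $v\in s+\mathbb Q$, then $x^v$ is itself generic, being a rational translate of $x$.
- If $v\in t+\mathbb Q$, then $v\in V$, so $\pi_ix^v$ is the image of $(x_1,\dots,x_{n-1})$ under an invertible affine map with coefficients in $V$.

Every element of $S$ has the form $\tau[\pi_ix]$, where $\tau$ is a $\mathbb C_{n-1}$-name for a real. Hence $c_j=f_j(s)$ for functions $f_j\colon D\to\mathbb R$ of the form
$$
f_j(v)=P_j\big(\tau_1[\pi_{i_1}x^v],\dots,\tau_\ell[\pi_{i_\ell}x^v],\;g(v-t_1),\dots,g(v-t_m)\big),
$$
where the $P_j$ are integer polynomials and $t_1,\dots,t_m\in T\setminus\{t\}$.

The first $\ell$ arguments are continuous on $D$ by (C2). For $v\in D$, the numbers $v-t_1,\dots,v-t_m$ are irrational. This holds because distinct members of $T$ have irrational difference, and because $s$, being generic by (C1), is not in $V$. So the last $m$ arguments are continuous on $D$ by Lemma 2(a). Thus each $f_j$ is continuous on $D$.

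**Step 2: the relation survives small rational shifts.** Since $v$ is the sum of the coordinates of $x^v$, the equation
$$
\sum_{j=0}^d f_j(v)\,g(v-t)^j=0 \tag{2}
$$
is a statement $\varphi(x^v)$ about the point $x^v$, with fixed parameters from $V$. By (1), $\varphi(x)$ holds. So some box $U\ni x$ forces that $\varphi$ holds of the generic point.

Let $I=\{v:x^v\in U\}$, an open interval containing $s$. For $v\in I\cap(s+\mathbb Q)$, the point $x^v$ is generic, lies in $U$, and satisfies $V[x^v]=V[x]$. Therefore (2) holds for all $v\in I\cap(s+\mathbb Q)$.

**Step 3: two limits.** Fix $u\in I\cap(t+\mathbb Q)$, and let $v\to u$ through $s+\mathbb Q$. By Lemma 2(b), with $q=u-t$ and $E=s-t+\mathbb Q$, we can make $g(v-t)$ tend to any $w$ in some nondegenerate interval. Passing to the limit in (2) gives
$$
\sum_{j=0}^d f_j(u)\,w^j=0
$$
for all these $w$. A polynomial with infinitely many roots is zero, so $f_j(u)=0$ for all $j$.

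Now let $u\to s$ through $I\cap(t+\mathbb Q)$. By continuity, $c_j=f_j(s)=0$ for all $j$. ∎

This completes the proof of the Main Theorem.

## 3. Complement: arbitrary forcings

Section 2 uses special properties of Cohen forcing. For Schilhan's generalization we keep his idea of comparing $N^n$ with $N^{n-1}$ on a grid [6]. The new point is to apply that count directly to transcendence degrees over $\mathbb Q$. This removes De Bondt's lemma, the implicit function theorem, Sard's theorem and the random reals, and it gives explicit witnesses.

Fix in $V$ an enumeration $(\sigma_k)_{k\ge1}$ of $2^{<\omega}$ without repetitions. For $a\in2^\omega$ put
$$
\lambda(a)=\sum_{k\,:\,\sigma_k\subset a}2^{-k!}.
$$
Explicit algebraically independent families of size $\mathfrak c$ go back to von Neumann [5]; for Liouville series see also [1]. The next lemma is a variant of these classical results, proved by Liouville's method.

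**Lemma 3.** *If $a_1,\dots,a_m\in2^\omega$ are distinct, then $\lambda(a_1),\dots,\lambda(a_m)$ are algebraically independent over $\mathbb Q$.*

*Proof.* Let $\xi=(\lambda(a_1),\dots,\lambda(a_m))$. Suppose that $P(\xi)=0$ for a nonzero integer polynomial $P$, chosen of least total degree $d$. Some partial derivative, say $\partial_1P$, is a nonzero polynomial. By minimality, $c=\partial_1P(\xi)\ne0$.

Let $k\to\infty$ through the infinitely many indices for which $\sigma_k$ is an initial segment of $a_1$ and of no other $a_j$. Obtain $\xi_k$ from $\xi$ by keeping in each series only the terms of index less than $k$. Then
$$
\xi-\xi_k=2^{-k!}\big((1,0,\dots,0)+o(1)\big),\qquad\text{so}\qquad P(\xi_k)=-2^{-k!}(c+o(1)).
$$
Hence the integers $2^{d(k-1)!}P(\xi_k)$ are eventually nonzero and tend to $0$, a contradiction. ∎

Write $\oplus$ for the interleaving of binary sequences. The following implies [6, Theorem 1.1].

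**Theorem 4.** *Let $n\ge1$, let $G=G_1\times\dots\times G_n$ be $\mathbb P_1\times\dots\times\mathbb P_n$-generic over $V$, and let $a_i\in(2^\omega\cap V[G_i])\setminus V$. In $V[G]$, the family*
$$
\lambda(b\oplus a_1\oplus\dots\oplus a_n)\qquad(b\in2^\omega)
$$
*is algebraically independent over the field generated by $\bigcup_{i=1}^n\mathbb R^{V[G_j\,:\,j\ne i]}$.*

*Proof.* Suppose not. Then there are distinct $b_0,\dots,b_m\in2^\omega$ and reals $r_\ell\in V[G_j:j\ne i_\ell]$, for $1\le\ell\le d$, such that, with $y_j=\lambda(b_j\oplus a_1\oplus\dots\oplus a_n)$,
$$
y_0\text{ is algebraic over }\mathbb Q(r_1,\dots,r_d,y_1,\dots,y_m). \tag{3}
$$
Choose names for these objects, using a $\mathbb P_i$-name for $a_i$ and a $\prod_{j\ne i_\ell}\mathbb P_j$-name for $r_\ell$. Let $p=(p_1,\dots,p_n)$ force all of the above, including that the $a_i$ are not in $V$ and that the $b_j$ are distinct.

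Put $N=d+1$. Force over $V$ with $\prod_i\mathbb P_i^N$ to obtain mutually generic filters $G_i^k\ni p_i$, for $1\le i\le n$ and $k<N$, and work in this extension. For each $e\in\{0,\dots,N-1\}^n$, the filter $\prod_iG_i^{e(i)}$ is generic and contains $p$. A superscript $e$ will denote evaluation of our names by this filter.

If $e(i)\ne e'(i)$, then $a_i^e\ne a_i^{e'}$, because mutually generic extensions share no new real. So the $(m+1)N^n$ sequences $b_j^e\oplus a_1^e\oplus\dots\oplus a_n^e$ are distinct. By Lemma 3, the $(m+1)N^n$ reals $y_j^e$ are algebraically independent over $\mathbb Q$.

By (3), they are all algebraic over the field generated by the $y_j^e$ with $j\ge1$ and the $r_\ell^e$. Since $r_\ell^e$ does not depend on $e(i_\ell)$, this field is generated by at most $mN^n+dN^{n-1}$ elements. Therefore
$$
(m+1)N^n\le mN^n+dN^{n-1}.
$$
This says that $N\le d$, a contradiction. ∎
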